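\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CON}[THM]{Conjecture}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{A short proof of the overfull criterion\\ for dense quasirandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
A graph $G$ is overfull if it has more than $\Delta(G)\lfloor |V(G)|/2\rfloor$ edges. Settling a conjecture of Glock, K\"uhn and Osthus, Shan proved in 2021 that a large dense quasirandom graph of odd order has chromatic index $\Delta(G)$ unless it is overfull, and that an optimal edge coloring can be found in polynomial time. We give a short proof of this theorem, including the deterministic algorithm. Adapting a method of Ferber, Frederickson, Mao, Yepremyan and Zhu, we decompose a regular multigraph containing $G$ into regular bipartite subgraphs. The only theorems needed to find the $\Delta(G)$-coloring are the max-flow min-cut theorem and K\"onig's theorem. The same proof covers graphs of even order.

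\section{Introduction}

Graphs are finite and simple, while multigraphs are allowed parallel edges but not loops. Degrees and numbers of edges are counted with multiplicity. Let $H$ be a multigraph. We write $e(H)$ for its number of edges, and $e_H(v,S)$ for the number of edges joining a vertex $v$ to a vertex set $S$. For disjoint vertex sets $S$ and $T$, the edges between them form a bipartite multigraph $H[S,T]$ with parts $S$ and $T$, and $e_H(S,T)$ is the number of these edges. The \emph{spread} of $H$ is $\Delta(H)-\delta(H)$. A \emph{bisection} of $H$ is a partition $(X,Y)$ of $V(H)$ with $|X|=|Y|$. The set of integers from $a$ to $b$ is denoted by $[a,b]$. For a function $f$ on the vertices, we put $f(S)=\sum_{v\in S}f(v)$.

The \emph{chromatic index} $\chi'(H)$ is the least number of matchings into which $E(H)$ can be partitioned. For a graph $G$ it equals $\Delta(G)$ or $\Delta(G)+1$ by Vizing's theorem~\cite{Vizing}, and deciding between the two values is NP-complete~\cite{Holyer}. A subgraph $H$ of $G$ is \emph{$\Delta(G)$-overfull} if $e(H)>\Delta(G)\lfloor |V(H)|/2\rfloor$, and $G$ is \emph{overfull} if this holds for $H=G$. The edges of such a subgraph cannot be covered by $\Delta(G)$ matchings. Chetwynd and Hilton~\cite{CH} predicted that there is no other obstruction when the maximum degree is large.

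\begin{CON}[Overfull conjecture]\label{con}
A graph $G$ with $\Delta(G)>|V(G)|/3$ and with no $\Delta(G)$-overfull subgraph satisfies $\chi'(G)=\Delta(G)$.
\end{CON}

For quasirandom graphs this criterion holds at every positive density. Given $0<\ve,p<1$, an $n$-vertex graph $G$ is \emph{lower-$(p,\ve)$-regular} if any two disjoint vertex sets $S$ and $T$, each of size at least $\ve n$, satisfy $e_G(S,T)\ge (p-\ve)|S||T|$. Glock, K\"uhn and Osthus deduced the following result from the theorem of K\"uhn and Osthus~\cite{KO} on Hamilton decompositions of robust expanders.

\begin{THM}[\cite{GKO}]\label{thm:even}
For every $0<p<1$ there are $\ve,\eta>0$ and $n_0$ with the following property. If $G$ is a lower-$(p,\ve)$-regular graph of even order $n\ge n_0$ and $\Delta(G)-\delta(G)\le\eta n$, then $\chi'(G)=\Delta(G)$ exactly when $G$ has no $\Delta(G)$-overfull subgraph. An optimal edge coloring of $G$ can be found in polynomial time.
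\end{THM}

They conjectured the analogue for odd order, which was proved by Shan.

\begin{THM}[\cite{Shan}]\label{thm:odd}
For every $0<p<1$ there are $\ve,\eta>0$ and $n_0$ with the following property. If $G$ is a lower-$(p,\ve)$-regular graph of odd order $n\ge n_0$ and $\Delta(G)-\delta(G)\le\eta n$, then $\chi'(G)=\Delta(G)$ exactly when $G$ is not overfull. An optimal edge coloring of $G$ can be found in polynomial time.
\end{THM}

Shan adds a vertex to $G$ and removes spanning linear forests, supplied by a Hamiltonicity lemma from~\cite{GKO}, until a regular multigraph remains. This multigraph is colored by extending a scheme of Vaughan~\cite{Vaughan}. Its two halves are colored using an extension of Vizing's theorem, and the color classes are balanced by Kempe changes and enlarged along alternating paths. The edges that lose their colors in this process are then colored again. More recently, Chen, McDonald and Shan~\cite{CMS} combined a scheme of this kind with the regularity lemma to prove the overfull criterion for a large class of robust expanders. Chen, Folz and Shan~\cite{CFS} proved Conjecture~\ref{con} for all large $n$, even under the weaker assumption $\Delta(G)\ge 2\lfloor (n-1)/8\rfloor$. These two results reach far beyond quasirandom graphs, and their proofs are correspondingly more involved.

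We give a short proof of Theorem~\ref{thm:odd} that uses none of these results. It needs no Hamiltonicity lemma, and it finds the $\Delta(G)$-coloring without Vizing's theorem or any repair of a partial coloring. It proves Theorem~\ref{thm:even} at the same time, with explicit constants: $1/\ve$, $1/\eta$ and $n_0$ are bounded by polynomials in $1/p$.

The strategy comes from Ferber, Frederickson, Mao, Yepremyan and Zhu~\cite{FFMYZ}. Strengthening a result of Ferber and Jain~\cite{FJ}, they showed that a $d$-regular graph of even order decomposes into few regular bipartite spanning subgraphs if $d$ is large and all nontrivial eigenvalues have absolute value at most $d/12$. They reserve the edges across one bisection and split the other edges into almost regular bipartite graphs by repeated random bisections. They then make these graphs regular with reserved edges, using Ore's theorem.

Their theorem does not apply here, and we change the method in two ways. First, we reserve the edges across \emph{two} bisections. With one reserved bisection, every piece must be arranged to have exactly the same number of edges in the two halves. With two, this condition is needed only once, at a point where it holds automatically. Second, to treat odd order we add a vertex as in~\cite{Shan}, and this vertex may have only a bounded number of neighbors. In our setting it costs one term in a fourth moment and one extra case in the check of Ore's condition.

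Section~2 recalls the classical tools and derives a criterion for the existence of factors. Section~3 decomposes and colors a regular multigraph containing $G$. Section~4 constructs this multigraph and so finishes the proof.

\section{Preliminaries}

All algorithms in this paper are deterministic.

\subsection{Classical results on edge colorings}

The first result is needed only for graphs that have a $\Delta(G)$-overfull subgraph.

\begin{THM}[Vizing~\cite{Vizing}; Misra and Gries~\cite{MG}]\label{thm:vizing}
The edges of a graph $G$ can be partitioned into at most $\Delta(G)+1$ matchings in polynomial time.
\end{THM}

\begin{THM}[K\"onig~\cite{Konig}]\label{thm:konig}
The edges of an $r$-regular bipartite multigraph can be partitioned into $r$ perfect matchings.
\end{THM}

The partition in Theorem~\ref{thm:konig} is found in polynomial time by removing one perfect matching after another.

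\subsection{Factors of bipartite multigraphs}

An \emph{$f$-factor} of a multigraph is a spanning subgraph in which each vertex $v$ has degree $f(v)$.

\begin{THM}[Ore~\cite{Ore}]\label{thm:ore}
Let $H$ be a bipartite multigraph with parts $X$ and $Y$, and let $f$ be a nonnegative integer function on $V(H)$ with $f(X)=f(Y)$. If
\begin{equation}\label{eq:ore}
e_H(S,T)\ge f(S)+f(T)-f(X)\qquad\text{for all $S\subseteq X$ and $T\subseteq Y$},
\end{equation}
then $H$ has an $f$-factor, and one can be found in polynomial time.
\end{THM}

This form follows directly from the max-flow min-cut theorem. Direct each edge from $X$ to $Y$ with capacity $1$. Add arcs of capacity $f(v)$ from a source to each $v\in X$ and from each $v\in Y$ to a sink. The cuts have capacities $f(X\setminus S)+e_H(S,T)+f(Y\setminus T)\ge f(X)$, so an integral maximum flow gives an $f$-factor.

Let $H$ be a bipartite multigraph whose parts both have size $m$. We call $H$ \emph{$c$-rich} if $e_H(S,T)\ge c|S|$ whenever $S$ and $T$ are subsets of different parts with
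\begin{equation}\label{eq:rich}
|S|\le |T|\qquad\text{and}\qquad 2|S|+|T|>m.
\end{equation}

\begin{LEM}\label{lem:factor}
Let $H$ be a $c$-rich bipartite multigraph with parts $X$ and $Y$, and let $K\le c/2$ be a positive integer. Let $H'$ arise from $H$ by deleting edges so that no degree drops by more than $c-2K$. If $f:V(H)\to[K,2K]$ satisfies $f(X)=f(Y)$, then $H'$ has an $f$-factor, and one can be found in polynomial time.
\end{LEM}

\begin{proof}
We check~\eqref{eq:ore} for $H'$. By symmetry we may assume $|S|\le|T|$. The right side of~\eqref{eq:ore} equals
\[
f(S)-f(Y\setminus T)\le K(2|S|+|T|-|Y|).
\]
If it is positive, then~\eqref{eq:rich} holds, and so $e_{H'}(S,T)\ge c|S|-(c-2K)|S|=2K|S|\ge f(S)$.
\end{proof}

\section{Edge coloring regular completions}

From now on we fix $0<p<1$ and set
\[
L=\lceil 200/p\rceil,\qquad \ve=1/L,\qquad \eta=\ve^{11},\qquad n_0=\eta^{-2}.
\]
Let $G$ be a lower-$(p,\ve)$-regular graph on $n\ge n_0$ vertices with spread at most $\eta n$. Put $\Delta=\Delta(G)$ and $k=\lceil\ve^5n\rceil$. Since $L>200$ and $k\le 2\ve^5n$, we have
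\begin{equation}\label{eq:constants}
3\sqrt{\eta}\,n\le k,\qquad 2^{-L}n\le k,\qquad 14kL\le\ve^3n.
\end{equation}
Counting the edges between a set of $\lceil\ve n\rceil$ vertices and its complement gives
\begin{equation}\label{eq:Delta}
\Delta\ge(p-\ve)(n-\lceil\ve n\rceil)\ge100\ve n.
\end{equation}

A \emph{regular completion} of $G$ is a $\Delta$-regular multigraph $G^*$ of even order $N\in\{n,n+1\}$ that contains $G$. Throughout this section we assume that one is given. If $n$ is odd, we call the additional vertex $x$. If $n$ is even, all references to $x$ are to be ignored. The edges in $E(G^*)\setminus E(G)$ are \emph{new}. Each vertex of $G$ meets at most $\eta n$ new edges. In particular, at most $\eta n$ edges join $x$ to any one vertex.

A bisection $(X,Y)$ of $G^*$ \emph{halves} a spanning subgraph $J$ if $|e_J(v,X)-e_J(v,Y)|\le k$ for every vertex $v$. As in~\cite{FFMYZ,Shan}, we find bisections by splitting pairs of vertices at random. The randomness is removed by the standard method of conditional expectations~\cite{AS}.

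\begin{LEM}\label{lem:bisection}
Let $J_1$ and $J_2$ be spanning subgraphs of $G^*$, and let $M$ be a set of disjoint pairs of vertices. In polynomial time one can find a bisection of $G^*$ that halves $J_1$ and $J_2$ and separates every pair in $M$.
\end{LEM}

\begin{proof}
Extend $M$ to a partition of $V(G^*)$ into pairs $\{a_i,b_i\}$, and take independent uniform signs $\xi_i\in\{1,-1\}$. Put $a_i$ in $X$ and $b_i$ in $Y$ if $\xi_i=1$, and do the opposite if $\xi_i=-1$.

Fix $j\in[1,2]$ and a vertex $v$. Let $w(u)$ be the number of edges of $J_j$ between $v$ and $u$, where new edges are not counted unless $v=x$. Define
\[
Z_{j,v}=w(X)-w(Y)=\sum_i c_i\xi_i,\qquad\text{where } c_i=w(a_i)-w(b_i).
\]
We have $\sum_ic_i^2\le\sum_uw(u)^2$. The latter sum is at most $n$ if $v\ne x$, because $G$ is simple, and at most $\eta n\Delta\le\eta n^2$ if $v=x$. Also $\mathbb E Z_{j,v}^4=3(\sum_ic_i^2)^2-2\sum_ic_i^4$. Hence $\Phi=\sum_{j,v}Z_{j,v}^4$ satisfies
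\[
\mathbb E\Phi\le 6(n^3+\eta^2n^4)\le12\eta^2n^4.
\]
Now fix the signs one at a time so that the conditional expectation of $\Phi$ never increases. This takes polynomial time, since $\Phi$ is an explicit polynomial of degree at most $4$ in the signs. At the end $\Phi\le12\eta^2n^4$, so $|Z_{j,v}|\le2\sqrt\eta\,n$ for all $j$ and $v$. Restoring the uncounted edges, we get $|e_{J_j}(v,X)-e_{J_j}(v,Y)|\le2\sqrt\eta\,n+\eta n\le k$.
\end{proof}

\begin{THM}\label{thm:regular}
The multigraph $G^*$ is an edge-disjoint union of regular bipartite spanning subgraphs. Moreover, $\chi'(G^*)=\Delta$, and an edge coloring of $G^*$ with $\Delta$ colors can be found in polynomial time.
\end{THM}

\begin{proof}
There are four steps.
\begin{enumerate}[Step 1.]
\item Split $G^*$ into bipartite spanning subgraphs $F_1,\ldots,F_q$ of small spread, and reserve $W=F_1\cup F_2$.
\item Show that the relevant bipartite subgraphs of $W$ are rich.
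\item Make each of $F_3,\ldots,F_q$ regular by adding edges of $W$.
\item Make the rest of $F_2$ regular by adding edges of $F_1$. The rest of $F_1$ is then regular too.
\end{enumerate}

\begin{center}Step 1\end{center}

Let $I_0=G^*$. For $i=1,\ldots,L$ in turn, use Lemma~\ref{lem:bisection} to find a bisection $(X_i,Y_i)$ that halves $I_{i-1}$ and, if $i\ge2$, also halves $F_1$. Set
\[
F_i=I_{i-1}[X_i,Y_i]\qquad\text{and}\qquad I_i=I_{i-1}-E(F_i).
\]
For $i=2$ we take $M$ in the lemma to consist of $\lfloor N/4\rfloor$ pairs inside $X_1$ and $\lfloor N/4\rfloor$ pairs inside $Y_1$. For the other values of $i$ we take $M=\emptyset$.

Both $d_{F_i}(v)$ and $d_{I_i}(v)$ are within $k/2$ of $d_{I_{i-1}}(v)/2$. By induction, both are within $k$ of $\Delta/2^i$. Thus each of $F_1,\ldots,F_L$ has spread at most $2k$, and $\Delta(I_L)\le2k$ by~\eqref{eq:constants}.

Each edge of $I_L$ meets fewer than $4k$ others, so we can greedily split $I_L$ into $4k$ possibly empty matchings $F_{L+1},\ldots,F_q$, where $q=L+4k$. We regard them as spanning subgraphs, of spread at most $1$. For each $i\in[L+1,q]$, Lemma~\ref{lem:bisection} gives a bisection $(X_i,Y_i)$ that halves $F_1$ and separates the ends of every edge of $F_i$.

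Now $F_1,\ldots,F_q$ partition $E(G^*)$, and each $F_i$ is bipartite with parts $X_i$ and $Y_i$. Every bisection after the first halves $F_1$, so~\eqref{eq:constants} and~\eqref{eq:Delta} give
\begin{equation}\label{eq:mindeg}
\delta(F_1[X_i,Y_i])\ge\Delta/4-k\ge20\ve n\qquad\text{for all $i\in[2,q]$}.
\end{equation}

The first two bisections divide the vertices into four \emph{quarters}
\[
A=X_1\cap X_2,\qquad A'=Y_1\cap Y_2,\qquad B=Y_1\cap X_2,\qquad B'=X_1\cap Y_2.
\]
Each has at most $\lceil N/4\rceil$ vertices, by our choice of $M$ for $i=2$. Furthermore, $|A|=N/2-|B|=|A'|$ and $|B|=N/2-|A|=|B'|$. The multigraph $W=F_1\cup F_2$ consists of all edges of $G^*$ whose ends lie in different quarters, and
\begin{equation}\label{eq:diagonals}
F_1[X_2,Y_2]=W[A,A']\cup W[B,B'].
\end{equation}

\begin{center}Step 2\end{center}

Let $(X,Y)$ be $(A,A')$, $(B,B')$, or $(X_i,Y_i)$ for some $i\in[3,q]$. We claim that $W[X,Y]$ is $\ve^3n$-rich. By~\eqref{eq:mindeg} and~\eqref{eq:diagonals}, its minimum degree is at least $20\ve n$. Let $S$ and $T$ satisfy~\eqref{eq:rich}. The argument is symmetric in $X$ and $Y$, so assume $S\subseteq X$ and $T\subseteq Y$. Then $|Y\setminus T|<2|S|$.

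Suppose first that $|S|\le5\ve n$. A vertex of $S\setminus\{x\}$ sends at most $10\ve n+\eta n$ edges to $Y\setminus T$, and hence at least $9\ve n$ edges of $W$ to $T$. If $S=\{x\}$, then $|Y\setminus T|\le1$, so the same holds for $x$. In every case it holds for at least half of the vertices of $S$. Thus $e_W(S,T)\ge4\ve n|S|\ge\ve^3n|S|$.

Suppose now that $|S|>5\ve n$, and choose a quarter $Q$ with $|S\cap Q|\ge|S|/4$. If $|T\setminus Q|\ge2\ve n$, put $S'=S\cap Q$ and $T'=T\setminus Q$. Otherwise $|T\cap Q|>3\ve n$. Then $Q$ meets both $X$ and $Y$, so $(X,Y)$ is one of the bisections, and~\eqref{eq:rich} gives $|S|+|T|\ge\frac23(2|S|+|T|)>N/3$. Therefore
\[
|S\setminus Q|\ge|S|+|T|-|Q|-|T\setminus Q|>N/12-1-2\ve n>2\ve n,
\]
and we put $S'=S\setminus Q$ and $T'=T\cap Q$.

In both cases one of $S'$ and $T'$ lies inside $Q$ and the other lies outside $Q$. So all edges between them belong to $W$. Each of the two sets has more than $\frac54\ve n$ vertices, and hence at least $\ve n$ vertices other than $x$. Since $G$ is lower-$(p,\ve)$-regular,
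\[
e_W(S,T)\ge(p-\ve)\ve^2n^2\ge\ve^3n|S|.
\]
This proves the claim.

\begin{center}Step 3\end{center}

Let $K_i=2k$ for $i\in[3,L]$ and $K_i=1$ for $i\in[L+1,q]$. Then $F_i$ has spread at most $K_i$, and
\begin{equation}\label{eq:budget}
\sum_{i=3}^q2K_i=4k(L-2)+8k=4kL.
\end{equation}
For $i\in[3,q]$, put $r_i=\Delta(F_i)+K_i$ and $f_i(v)=r_i-d_{F_i}(v)$. The function $f_i$ takes its values in $[K_i,2K_i]$, and $f_i(X_i)=r_iN/2-e(F_i)=f_i(Y_i)$.

For $i=3,\ldots,q$ in turn, choose an $f_i$-factor $R_i$ of $W[X_i,Y_i]$ that shares no edge with the factors chosen before. By~\eqref{eq:constants} and~\eqref{eq:budget}, those factors use at most $4kL-2K_i\le\ve^3n-2K_i$ edges at each vertex. So $R_i$ exists by Step~2 and Lemma~\ref{lem:factor}. The multigraph $F_i\cup R_i$ is $r_i$-regular and bipartite, with parts $X_i$ and $Y_i$.

\begin{center}Step 4\end{center}

Delete the edges of $F_i\cup R_i$ from $G^*$ for all $i\in[3,q]$. What remains is a regular spanning subgraph $G'$ of $W$, and by~\eqref{eq:budget} it lacks at most $4kL$ edges of $W$ at each vertex. Let $F=G'[X_1]\cup G'[Y_1]$, which is the remaining part of $F_2$. Its spread is at most $2k+4kL\le K$, where $K=5kL$. Put $r=\Delta(F)+K$ and $f(v)=r-d_F(v)$, so that $f$ takes its values in $[K,2K]$.

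Since $G'$ is regular and $|X_1|=|Y_1|$, the multigraphs $G'[X_1]$ and $G'[Y_1]$ have the same number of edges, say $h$. Every edge of the first joins $A$ to $B'$, and every edge of the second joins $B$ to $A'$. Hence $f(Q)=r|Q|-h$ for each quarter $Q$, and so
\[
f(A)=f(A')\qquad\text{and}\qquad f(B)=f(B').
\]
By~\eqref{eq:constants} we have $4kL\le\ve^3n-2K$. Step~2 and Lemma~\ref{lem:factor} therefore give $f$-factors of $G'[A,A']$ and $G'[B,B']$. Together with $F$, they form an $r$-regular bipartite multigraph with parts $X_2$ and $Y_2$. The other edges of $G'$ then form a regular spanning subgraph, and they all join $X_1$ to $Y_1$.

We have split $G^*$ into $q$ regular bipartite spanning subgraphs. Their degrees add up to $\Delta$, so applying Theorem~\ref{thm:konig} to each of them partitions $E(G^*)$ into $\Delta$ perfect matchings. The construction uses one greedy coloring and $q\le n$ applications of each of Lemma~\ref{lem:bisection}, Lemma~\ref{lem:factor} and Theorem~\ref{thm:konig}. It thus runs in polynomial time.
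\end{proof}

\section{Proof of Theorems~\ref{thm:even} and~\ref{thm:odd}}

It remains to construct a regular completion. Its existence is an instance of Hakimi's theorem on degree sequences~\cite{Hakimi}, which is also used in~\cite{Shan}. We give the construction directly.

\begin{proof}
Let $\ve$, $\eta$ and $n_0$ be as in Section~3. Let $G$ satisfy the hypotheses of either theorem, and put $\Delta=\Delta(G)$. If $n$ is odd, form $G_0$ by adding an isolated vertex $x$ to $G$. If $n$ is even, let $G_0=G$. The order $N$ of $G_0$ is even, so $t=N\Delta/2-e(G)$ is an integer. The \emph{deficiencies} $\df(v)=\Delta-d_{G_0}(v)$ add up to $2t$. Let $u$ be a vertex of largest deficiency, where we take $u=x$ if $n$ is odd. Then
\[
e(G_0-u)=e(G)-d_{G_0}(u)=\Delta\cdot\frac{N-2}{2}+\df(u)-t.
\]

If $\df(u)>t$, then $G_0-u$ is a $\Delta$-overfull subgraph of $G$, and for odd $n$ it is $G$ itself. In this case $\chi'(G)>\Delta$, and Theorem~\ref{thm:vizing} gives an optimal coloring in polynomial time.

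Otherwise every deficiency is at most $t$. Write down a sequence $z_1,\ldots,z_{2t}$ in which each vertex $v$ of $G_0$ occupies exactly $\df(v)$ consecutive positions. Then $z_j\ne z_{j+t}$ for each $j\in[1,t]$. Adding the $t$ edges $z_jz_{j+t}$ to $G_0$ therefore creates no loop, and it produces a regular completion of $G$. Theorem~\ref{thm:regular} colors this completion, and hence $G$, with $\Delta$ colors in polynomial time. In particular, $G$ has no $\Delta$-overfull subgraph in this case.

Comparing $\df(u)$ with $t$ tells the algorithm which case applies. Both theorems follow.
\end{proof}

\end{document}
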